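\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{{\rm i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Phaseless inverse random source problems]{Phaseless inverse source problems for stochastic wave equations: almost sure uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35R30, 35R60, 42B10, 32A15, 78A46}

\keywords{inverse random source problem, phaseless far-field pattern, phase retrieval, irreducible entire function, uniqueness}

\begin{abstract}
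We ask whether a random source can be recovered when only the modulus of its far-field pattern is recorded. In every dimension $d\ge2$, and for a class of sources containing white noise and the standard microlocally isotropic Gaussian fields, the answer is yes with probability one. The modulus for one realization, on any open set of directions and frequencies, determines the source itself among all compactly supported distributions, up to a translation, a conjugate reflection, and a constant phase. This follows from an almost everywhere uniqueness theorem for continuous Fourier phase retrieval: there are $4^d$ test functions such that adding almost any real linear combination of them to any compactly supported distribution makes its Fourier transform irreducible. For $d\ge3$ the phase of the far-field pattern is determined at a single frequency. We also recover the covariance and relation strengths of any microlocally isotropic Gaussian source from phaseless data.
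\end{abstract}

\maketitle

\section{Introduction}

In an inverse source problem one tries to identify a radiating object from the waves it emits. Two difficulties are common in optics, X-ray imaging, and acoustics. The object may be so irregular that it is best modeled by a random field, of which only one realization is available. Moreover, at high frequencies the detectors record the intensity of the wave but not its phase. This paper concerns the case where both occur and the detectors are far from the source.

For sources driven by white noise, the mean and variance can be found from many realizations of the wave field; see \cite{BCL}, and \cite{QXZ} for recent results with far-field data. Recovery from one realization goes back to Lassas, P\"aiv\"arinta, and Saksman \cite{LPS}, who treated random potentials; see also \cite{CHL}. For a generalized microlocally isotropic Gaussian (GMIG) source, the frequency average of the near-field intensity determines the principal symbol of the covariance operator \cite{LHL}. Li, Li, and Wang \cite{LLW} recovered the principal symbols of both the covariance and relation operators from one realization of the far-field pattern, and their result has been extended to the fractional Helmholtz equation \cite{LL}. These far-field results need the phase at arbitrarily high frequencies. Applied to the intensity, their formulas return a single number, the integral of the covariance strength. For deterministic sources, a standard way to restore the phase is to add known reference sources \cite{ZGLL}.

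Without a reference, the question is the Fourier phase retrieval problem: does $|\hat f|$ determine a compactly supported $f$? In one dimension it does not, because any nonreal zero of $\hat f$ can be replaced by its conjugate \cite{Ak}. For finite arrays in two or more dimensions, Bruck and Sodin \cite{BS} and Hayes \cite{Ha} showed that the answer is yes for almost every array, up to trivial ambiguities. The reason is that almost every polynomial in several variables is irreducible \cite{HM}. This is the usual theoretical justification of lensless imaging. In the continuous problem, uniqueness again follows if the entire function $\hat f$ is irreducible \cite{BN,Ro,Sa}; we refer to \cite{GKR,KST} for surveys. However, the dimension count for polynomials has no counterpart for entire functions. Test functions that admit no convolution factorization were constructed by Rubel, Squires, and Taylor \cite{RST} for $d\ge3$; see \cite{DM,De} for $d=2$ and for further constructions of irreducible functions. Existence, or even density, of such functions says nothing about a prescribed probability law. To our knowledge, neither the continuous analogue of Hayes's theorem nor almost sure uniqueness for white noise has been established.

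We prove both. For $d\ge2$, the contributions are the following.
\begin{enumerate}
\item Almost every compactly supported function on $\R^d$ has an irreducible Fourier transform, and is determined by its Fourier modulus up to the trivial ambiguities. More precisely, the exceptions form a Lebesgue null set in \emph{every} translate of one fixed finite-dimensional space of test functions (Theorem \ref{thm:pr}).
\item For acoustic and biharmonic waves, the phaseless far-field pattern of one realization almost surely determines that realization, and not only its statistics (Theorems \ref{thm:main} and \ref{thm:bi}). The source need not be Gaussian, its law need not be known, and the competing source is arbitrary. If $d\ge3$, the phase of the acoustic far-field pattern is determined at one frequency (Theorem \ref{thm:single}).
\item The second statement requires a nondegeneracy condition, which holds for the usual models but not for every GMIG field. For every GMIG field with nonzero covariance strength, the two strengths are still determined by phaseless data, up to the corresponding ambiguities (Theorem \ref{thm:strength}).
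\end{enumerate}

The proof of the first statement has two parts. We show that a lower bound for $|F|+|dF|$ forces the zero set of an entire function $F$ to be connected. This is a noncompact version of the Morse theoretic proof of the Lefschetz hyperplane theorem \cite{AF,Bott}. It uses a plurisubharmonic weight of Paley--Wiener type (cf. \cite[Chapter 15]{Ho}), and the lower bound plays the role of Broughton's tameness condition for polynomials \cite{Br}. We then show that the bound holds after almost every perturbation. Here we use Yomdin's quantitative Sard theorem \cite{Yo}, together with Donaldson's observation \cite{Do} that for holomorphic functions its constants depend only logarithmically on the supremum norm. Thus the exponential growth of $\hat f$ costs only a polynomial factor. The third statement rests on the triple intensity correlations introduced in optics by Gamo \cite{Ga}.

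Section 2 describes the sources and constructs the perturbations. Section 3 contains the irreducibility and phase retrieval theorems. Acoustic and biharmonic waves are treated in Sections 4 and 5. Section 6 lists what is left open.

\section{Preliminaries}

Throughout, $d\ge2$ and $\mathcal E'$ is the space of complex-valued compactly supported distributions on $\R^d$. For $f\in\mathcal E'$, the Fourier transform $\hat f(\zeta)=\langle f,e^{-\ii x\cdot\zeta}\rangle$ is entire on $\C^d$ and satisfies $|\hat f(\zeta)|\le e^{C(1+|\zeta|)}$. We write $g\sim f$ if there are $\alpha\in\R$ and $x_0\in\R^d$ such that
\begin{equation}\label{eq:triv}
g=e^{\ii\alpha}f(\cdot-x_0)\quad\text{or}\quad g=e^{\ii\alpha}\overline{f(x_0-\cdot)}.
\end{equation}
These are the trivial ambiguities: $g\sim f$ implies $|\hat g|=|\hat f|$ on $\R^d$.

\subsection{Random sources}

We equip $\mathcal E'$ with the $\sigma$-algebra generated by the maps $f\mapsto\langle f,\psi\rangle$, $\psi\in C^\infty(\R^d)$. A random source is a random element of $\mathcal E'$.

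\begin{definition}\label{def:nd}
A random source $f$ is \emph{nondegenerate} if there is an open ball $B$ such that, for every real-valued $\varphi\in C_0^\infty(B)$, the laws of $f$ and $f+\varphi$ have the same null sets.
\end{definition}

The ball can be arbitrarily small. For example, let $w$ be a real stationary generalized Gaussian field with spectral density $S(\xi)\ge c(1+|\xi|)^{-M}$. This covers white noise, the fields $(1-\Delta)^{-m/4}\dot W$ with $m\in\R$, and the fractional fields $(-\Delta)^{-m/4}\dot W$ with $0\le m<d$. By the Cameron--Martin theorem \cite{Bog}, the laws of $w$ and $w+\psi$ are equivalent whenever $\psi$ is real and $\int|\hat\psi|^2S^{-1}d\xi<\infty$. Hence
\begin{equation}\label{eq:model}
f=\chi w+f_0
\end{equation}
is nondegenerate for every real $\chi\in C_0^\infty(\R^d)\setminus\{0\}$ and every random source $f_0$ independent of $w$. Indeed, take $B\subset\{\chi\ne0\}$ and write $f+\varphi=\chi(w+\varphi/\chi)+f_0$. The term $f_0$ may contain a mean, an imaginary part, or non-Gaussian noise. If $w$ is white noise, $\chi$ may be any bounded, compactly supported real function with a positive lower bound on some ball.

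We also recall the class studied in \cite{LLW}.

\begin{definition}\label{def:gmig}
A centered complex-valued Gaussian source $f$ is \emph{GMIG of order $-m$} if the kernels $\E[f(x)\overline{f(y)}]$ and $\E[f(x)f(y)]$ define pseudo-differential operators whose symbols $\sigma^c,\sigma^r\in\mathcal S^{-m}$ vanish for $x$ outside a fixed compact set and satisfy
\[
\sigma^c=a^c(x)|\xi|^{-m},\qquad \sigma^r=a^r(x)|\xi|^{-m}\qquad\text{modulo }\mathcal S^{-m-1}\text{ for }|\xi|\ge1.
\]
We call $a^c,a^r\in C_0^\infty(\R^d)$ the covariance and relation strengths.
\end{definition}

\subsection{Complex frequencies}

To treat many frequencies and one frequency together, we let $X$ denote either
\[
\C^d\quad(d\ge2)\qquad\text{or}\qquad X_\kappa=\{\zeta\in\C^d:\zeta\cdot\zeta=\kappa^2\}\quad(d\ge3,\ \kappa>0).
\]
In both cases $X$ is a closed complex submanifold of $\C^d$ of dimension $n\ge2$, and it is complete in the induced metric. It is connected and simply connected, since $X_\kappa$ deformation retracts onto the real sphere. A holomorphic function on $X$ that vanishes on a nonempty open subset of $X\cap\R^d$ vanishes identically. For $F$ holomorphic on $X$, we denote by $|dF|$ the operator norm of its differential on the tangent space. Where $F\ne0$, it equals the length of the gradient of $|F|$.

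The manifold $X$ has uniform charts. That is, there is $r>0$ such that for each $p\in X$ there is a holomorphic map
\begin{equation}\label{eq:chart}
\Gamma_p:\{z\in\C^n:|z|<3\}\to X\cap\{|\zeta-p|<1\}
\end{equation}
for which $U_p:=\Gamma_p(\{|z|\le1\})$ contains $X\cap\{|\zeta-p|\le r\}$. This is clear for $\C^d$. For $X_\kappa$, choose $l$ with $|p_l|$ maximal, so that $|p_l|\ge\kappa/\sqrt d$. With $\zeta=p+v$, the equation of $X_\kappa$ reads
\[
v_l+\sum_{j\ne l}\frac{p_j}{p_l}v_j+\frac{v\cdot v}{2p_l}=0.
\]
Its coefficients are bounded independently of $p$, so the implicit function theorem applies uniformly.

\subsection{A finite family of test functions}

\begin{lemma}\label{lem:probe}
Let $B$ be a ball centered at the origin and $N=4^d$. There are real-valued $\varphi_1,\dots,\varphi_N\in C_0^\infty(B)$ and constants $b,A_0>0$ with the following property. For every $p\in\C^d$ there is an index $j=j(p)$ such that
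\begin{equation}\label{eq:probe}
|\hat\varphi_j(\zeta)|\ge\exp\big(b|\Im\zeta|-A_0(1+|\zeta|)^{2/3}\big),\qquad|\zeta-p|\le2.
\end{equation}
\end{lemma}

\begin{proof}
For $z\in\C$, set
\[
\Psi_0(z)=\prod_{k=1}^\infty\frac{\sin(\pi z/k^2)}{\pi z/k^2},\qquad
\Psi_1(z)=\Psi_0(z-\tfrac12)\Psi_0(z+\tfrac12).
\]
Both are even entire functions of exponential type, real and rapidly decreasing on $\R$. By the Paley--Wiener theorem they are Fourier transforms of real functions in $C_0^\infty(\R)$.

Suppose that $\dist(z,\mathbb Z)\ge1/8$. Since $|\sin\pi v|\ge2\dist(v,\mathbb Z)$ for all $v\in\C$, every factor of $\Psi_0(z)$ has modulus at least $1/(4\pi|z|)$. We use this for the at most $\sqrt{2|z|}$ factors with $k^2\le2|z|$. For the others, the product formula for the sine gives the lower bound $\exp(-4|z|^2/k^4)$, and the sum of $|z|^2/k^4$ over these $k$ is $O((1+|z|)^{1/2})$. It follows that, for $\nu\in\{0,1\}$,
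\begin{equation}\label{eq:Psi}
|\Psi_\nu(z)|\ge\exp\big(-C(1+|z|)^{2/3}\big)\quad\text{if }\dist(z,\mathbb Z+\nu/2)\ge1/8.
\end{equation}

Define the $4^d$ functions by
\[
\hat\varphi_{\nu,s}(\zeta)=\prod_{l=1}^de^{-\ii s_lb\zeta_l}\Psi_{\nu_l}(b\zeta_l),\qquad\nu\in\{0,1\}^d,\ s\in\{-1,1\}^d.
\]
They are real and smooth, and are supported in $B$ if $b\le1/16$ is small enough. Given $p$, choose $\nu_l$ so that $\dist(bp_l,\mathbb Z+\nu_l/2)\ge1/4$, and choose $s_l$ so that $s_l\Im p_l\ge0$. If $|\zeta-p|\le2$, then \eqref{eq:Psi} applies to $z=b\zeta_l$, and $s_l\Im\zeta_l\ge|\Im\zeta_l|-4$. This gives \eqref{eq:probe}.
\end{proof}

\section{Irreducibility and phase retrieval}

This section is deterministic. It is built on the following condition.

\begin{definition}
A holomorphic function $F$ on $X$ is \emph{tame} if there are $\delta,A>0$ such that
\begin{equation}\label{eq:tame}
|F(\zeta)|+|dF(\zeta)|\ge\exp\big(\delta|\Im\zeta|-A(1+|\zeta|)^{2/3}\big),\qquad\zeta\in X.
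\end{equation}
\end{definition}

\subsection{Zero sets of tame functions}

We first construct a weight that is much smaller than the right-hand side of \eqref{eq:tame}.

\begin{lemma}\label{lem:weight}
For every $\delta>0$ there is a smooth strictly plurisubharmonic function $\phi$ on $\C^d$ with bounded gradient such that
\[
\phi(\zeta)\le\delta|\Im\zeta|-c|\zeta|^{3/4}+C
\]
for some $c,C>0$.
\end{lemma}

\begin{proof}
Let $\delta'=\delta/(2\sqrt d)$ and $T=(\delta')^{-4}$. For $z=x+\ii y$, put
\[
\psi(z)=\Re\,(T+|y|-\ii x)^{3/4},
\]
with the principal branch. Then $\psi(z)\ge\cos(3\pi/8)|z|^{3/4}$. Off the real axis, $\psi$ is harmonic and $|\nabla\psi|\le T^{-1/4}=\delta'$. Hence $\delta'|y|-\psi$ is Lipschitz, and its distributional Laplacian is the nonnegative measure $2(\delta'-\partial_y\psi(x,0+))\,dx$ on the real axis. Convolve this function with a nonnegative compactly supported mollifier and add $\delta'\sqrt{1+y^2}$. The resulting smooth function $\phi_1$ has bounded gradient and satisfies
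\[
\Delta\phi_1>0,\qquad\phi_1(z)\le2\delta'|y|-c|z|^{3/4}+C.
\]
Take $\phi(\zeta)=\sum_l\phi_1(\zeta_l)$.
\end{proof}

We use the basic theorem of Morse theory in the following form \cite{Mi,Pa}. Let $\rho$ be a continuous function on a complete Riemannian manifold which is smooth near $\rho^{-1}[M_0,M_1]$, and let $M_0<M_1$ be regular values. Suppose that on $\rho^{-1}[M_0,M_1]$ all critical points are nondegenerate and $|\nabla\rho|$ has a positive lower bound outside a compact set. Then, up to homotopy, $\{\rho\le M_1\}$ is obtained from $\{\rho\le M_0\}$ by attaching one $k$-cell for each critical point of index $k$ in $\rho^{-1}[M_0,M_1]$.

\begin{theorem}\label{thm:lef}
If $F$ is tame, then $Z=\{\zeta\in X:F(\zeta)=0\}$ is a nonempty connected complex hypersurface, and $dF\ne0$ on $Z$.
\end{theorem}

\begin{proof}
By \eqref{eq:tame}, $dF\ne0$ on $Z$, so $Z$ is a submanifold. Let $\phi$ be given by Lemma \ref{lem:weight}, with $|\nabla\phi|\le C_1$, and consider on $X$ the functions
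\[
\rho=|F|e^{-\phi},\qquad\Lambda=(|F|+|dF|)e^{-\phi}.
\]
The function $\Lambda$ is continuous and positive, and $\Lambda(\zeta)\to\infty$ as $|\zeta|\to\infty$ because $3/4>2/3$. On $X\setminus Z$, the function $\rho$ is smooth and
\begin{equation}\label{eq:grad}
|\nabla\rho|\ge e^{-\phi}|dF|-C_1\rho=\Lambda-(C_1+1)\rho.
\end{equation}
Set $c_0=\frac12\min\Lambda$ and $r_0=c_0/(C_1+1)$. Then $|\nabla\rho|\ge c_0$ on $\{0<\rho\le r_0\}$.

We first compare $Z$ with $Y=\{\rho\le r_0/2\}$. On $Y\setminus Z$, the vector field $-\nabla\rho/|\nabla\rho|^2$ has length at most $1/c_0$ and decreases $\rho$ at unit rate. For $\epsilon>0$, let $\pi_\epsilon(\zeta)$ be the point reached from $\zeta\in Y$ after time $\max\{\rho(\zeta)-\epsilon,0\}$. It exists by completeness and is continuous in $\zeta$. Since $|\pi_\epsilon-\pi_{\epsilon'}|\le|\epsilon-\epsilon'|/c_0$, these maps converge uniformly as $\epsilon\to0$ to a continuous retraction $Y\to Z$. Every point is joined to its image by a path in $Y$. Thus the inclusion $Z\subset Y$ induces a bijection of path components.

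Next fix $M>r_0$. By \eqref{eq:grad}, $|\nabla\rho|\ge1$ on $\{0<\rho\le2M\}$ outside a bounded set. Hence the critical points of $\rho$ in $\{0<\rho\le2M\}$ form a compact subset $\mathcal K$ of $\{\rho>r_0\}$. Choose $\chi\in C_0^\infty(\{\rho>r_0\})$ equal to one near $\mathcal K$. By Sard's theorem, there are arbitrarily small real-linear functions $\ell$ on $\C^d$ for which $\log\rho-\ell$ is a Morse function on $X\setminus Z$. Put
\[
\tilde\phi=\phi+\chi\ell,\qquad\tilde\rho=|F|e^{-\tilde\phi}.
\]
If $\ell$ is small, then $\tilde\phi$ is strictly plurisubharmonic on $X$, $\tilde\rho\le2\rho$, and $\{\tilde\rho\le r_0/2\}=Y$. Moreover, all critical points of $\tilde\rho$ in $\{0<\tilde\rho\le M\}$ lie in the interior of $\{\chi=1\}$, so they are nondegenerate.

At such a point, the Hessian $Q$ of $\tilde\rho$ is a positive multiple of the Hessian of $\log|F|-\tilde\phi$. Since $\log|F|$ is pluriharmonic there,
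\[
Q(v)+Q(\ii v)<0\quad\text{for every tangent vector }v\ne0.
\]
A real subspace $E$ on which $Q\ge0$ therefore satisfies $E\cap\ii E=\{0\}$, and so has real dimension at most $n$. Hence the index of the critical point is at least $n\ge2$.

Let $M'\in(M/2,M)$ be a regular value of $\tilde\rho$. By Morse theory, $\{\tilde\rho\le M'\}$ is obtained from $Y$ by attaching cells of dimension at least two, which does not change the set of path components. Thus $Z\subset\{\tilde\rho\le M'\}$ induces a bijection of path components. This sublevel set contains $\{\rho\le M/4\}$, and therefore contains any given path in $X$ once $M$ is large. Since $X$ is path connected, $Z$ is nonempty and connected.
\end{proof}

\subsection{Almost every perturbation is tame}

The next lemma is a case of Yomdin's theorem \cite{Yo}. We give a proof because the dependence on the degree matters.

\begin{lemma}\label{lem:sard}
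Let $P$ be a real polynomial on $\R^k$ of degree at most $L$, where $L\ge1$, and let $\epsilon>0$. Then the set $\{P(x):|x|\le1,\ |\nabla P(x)|\le\epsilon\}$ has Lebesgue measure at most $8k(2L)^k\epsilon$.
\end{lemma}

\begin{proof}
Put $h=|x|^2+\epsilon^{-2}|\nabla P|^2$. Choose a regular value $a$, with $|a|\le1/2$, of the map $(x,\lambda)\mapsto\lambda\nabla P(x)-\nabla h(x)$ from $\R^{k+1}$ to $\R^k$. Its preimage $\gamma$ is a smooth one-dimensional manifold, defined by $k$ equations of degree at most $2L$. Let $\gamma'=\gamma\cap\{h<4\}$. On $\gamma'$ we have $|x|<2$ and $|\nabla P|<2\epsilon$.

Let $s$ belong to the set in the statement and be a regular value of $P$. The function $h+a\cdot x$ tends to infinity with $|x|$, so it attains its minimum on $P^{-1}(s)$. The minimum is at most $5/2$. At a minimizer we get $h-\sqrt h/2\le5/2$, and hence $h<4$. By the Lagrange multiplier rule, the minimizer is the projection of a point of $\gamma'$. Since the critical values of $P$ form a null set, the measure in question is at most
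\[
\int_{\gamma'}|dP|\le2\epsilon\sum_{j=1}^k\int_{\gamma'}|dx_j|
=2\epsilon\sum_{j=1}^k\int_{-2}^2\#\big(\gamma'\cap\{x_j=y\}\big)\,dy.
\]
For almost every $y$, the hyperplane $\{x_j=y\}$ is transversal to $\gamma$. The intersection points are then nondegenerate solutions of $k$ polynomial equations in $k$ unknowns. By B\'ezout's inequality there are at most $(2L)^k$ of them.
\end{proof}

\begin{lemma}\label{lem:hol}
Let $G$ be holomorphic on $\{z\in\C^n:|z|<3\}$ with $|G|\le M$, where $M\ge e$, and let $0<\epsilon<1$. The set of $s\in\R$ such that
\[
|G(z)+s|+|dG(z)|\le\epsilon\quad\text{for some }|z|\le1
\]
has measure at most $C_n\,\epsilon\,(\log(M/\epsilon))^{2n+1}$.
\end{lemma}

\begin{proof}
By the Cauchy estimates, a Taylor polynomial $G_L$ of $G$ of degree $L\le C_n\log(M/\epsilon)$ satisfies $|G-G_L|+|dG-dG_L|\le\epsilon$ on the closed unit ball. If $s$ and $z$ are as in the statement, then $|dG_L(z)|\le2\epsilon$ and $-s=\Re G_L(z)+2\epsilon y$ for some $y\in[-1,1]$. So $-s$ is the value of the real polynomial
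\[
P(z',y')=\Re G_L(2z')+4\epsilon y'
\]
at the point $(z/2,y/2)$ of the unit ball of $\R^{2n+1}$, and $|\nabla P|\le6\epsilon$ there. Apply Lemma \ref{lem:sard}.
\end{proof}

\begin{theorem}\label{thm:ae}
Let $\varphi_1,\dots,\varphi_N$ and $b$ be as in Lemma \ref{lem:probe}, and let $f\in\mathcal E'$ be arbitrary. Then, for almost every $t\in\R^N$, the restriction to $X$ of
\[
F_t=\hat f+\sum_{j=1}^Nt_j\hat\varphi_j
\]
is tame, with $\delta=b$.
\end{theorem}

\begin{proof}
It suffices to consider $t\in[-R,R]^N$. Constants below may depend on $f$ and $R$, but not on $p$ or $t$. Let $\mathcal P$ be a maximal $r$-separated subset of $X$, with $r$ as in \eqref{eq:chart}. The sets $U_p$, $p\in\mathcal P$, cover $X$, and $\sum_{p\in\mathcal P}(1+|p|)^{-2d-1}<\infty$.

Fix $p\in\mathcal P$, and write $j=j(p)$, $\Phi=\hat\varphi_j$, and $H_t=F_t/\Phi$. Then
\[
H_t\circ\Gamma_p=G+t_j,
\]
where $G$ does not depend on $t_j$. By \eqref{eq:probe}, $G$ is holomorphic and $|G|\le e^{C(1+|p|)}$ on $\{|z|<3\}$. Let $E_p(\epsilon)$ be the closed set of $t\in[-R,R]^N$ for which $|G+t_j|+|dG|\le\epsilon$ somewhere in $\{|z|\le1\}$. Lemma \ref{lem:hol} and Fubini's theorem give
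\begin{equation}\label{eq:bad}
|E_p(\epsilon)|\le C\epsilon\big(1+|p|+\log(1/\epsilon)\big)^{2d+1}.
\end{equation}
With $\epsilon_p=(2+|p|)^{-4d-2}$, we get $\sum_p|E_p(\epsilon_p)|<\infty$. By the Borel--Cantelli lemma, almost every $t$ lies in only finitely many of the sets $E_p(\epsilon_p)$. By \eqref{eq:bad}, almost every $t$ also lies outside $\bigcap_{\epsilon>0}E_p(\epsilon)$ for every $p$. Fix $t$ with both properties. The second one says that $F_t$ and $dF_t$ have no common zero on $X$.

The differentials of the maps $\Gamma_p$ are uniformly bounded on $\{|z|\le1\}$ by the Cauchy estimates. So the first property gives $|H_t|+|dH_t|\ge c\epsilon_p$ on $U_p$ for all but finitely many $p$. On $\{|\zeta-p|<2\}$, the function $\log|\Phi|$ is harmonic and has absolute value at most $C(1+|p|)$. Hence $|d\Phi|\le C(1+|p|)|\Phi|$ on $U_p$. From $\Phi\,dH_t=dF_t-F_t\,d\Phi/\Phi$ we obtain
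\[
|F_t|+|dF_t|\ge\frac{c\,|\Phi|\,(|H_t|+|dH_t|)}{1+|p|}\ge c'(2+|p|)^{-4d-3}|\Phi|\quad\text{on }U_p.
\]
Together with \eqref{eq:probe}, this proves \eqref{eq:tame} with $\delta=b$ outside a compact subset of $X$. On that compact set $|F_t|+|dF_t|$ has a positive minimum, so \eqref{eq:tame} holds everywhere after increasing $A$.
\end{proof}

\subsection{Phase retrieval}

For $F$ holomorphic on $X$, put $F^*(\zeta)=\overline{F(\bar\zeta)}$. If $F=\hat f$, then $F^*$ is the Fourier transform of $\overline{f(-\,\cdot)}$. For $X=\C^d$, the following reduction is classical \cite{BN,Ro,Sa}.

\begin{lemma}\label{lem:flip}
Let $f,g\in\mathcal E'$, $F=\hat f|_X$, and $G=\hat g|_X$. Suppose that $F$ is tame and that $|G|=|F|$ on a nonempty open subset of $X\cap\R^d$. Then there are $\alpha\in\R$ and $x_0\in\R^d$ such that
\[
G=e^{\ii(\alpha-x_0\cdot\zeta)}F\quad\text{or}\quad G=e^{\ii(\alpha-x_0\cdot\zeta)}F^*\qquad\text{on }X.
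\]
\end{lemma}

\begin{proof}
By analytic continuation, $GG^*=FF^*$ on $X$. Thus $GG^*$ vanishes on the zero set $Z$ of $F$, which is a connected complex manifold by Theorem \ref{thm:lef}. One of $G$ and $G^*$ therefore vanishes identically on $Z$, and by symmetry we may assume that it is $G$. Since $dF\ne0$ on $Z$, the quotient $H=G/F$ is holomorphic on $X$, and $HH^*=1$. As $X$ is simply connected, $H=e^{\ii h}$, where $h$ is holomorphic on $X$ and real on $X\cap\R^d$. It remains to show that $h$ is affine.

Consider a complex line in $X$ through a point where $F\ne0$. On this line, $F$ and $G$ are entire functions of order at most one with the same zeros and multiplicities. By Hadamard's factorization theorem, $h$ is affine on the line. If $X=\C^d$, the second derivatives of $h$ thus vanish on a dense set, and we are done.

Let $X=X_\kappa$. Take a real point $x\in X_\kappa$ with $F(x)\ne0$, and orthonormal real tangent vectors $e_1,e_2$ at $x$. The line $x+s(e_1+\ii e_2)$, $s\in\C$, lies in $X_\kappa$. The second derivative of $h$ along it at $s=0$ is
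\[
\nabla^2h(e_1,e_1)-\nabla^2h(e_2,e_2)+2\ii\nabla^2h(e_1,e_2)=0,
\]
where $\nabla^2$ is the Hessian on the real sphere. By density, $\nabla^2h$ is a smooth function $\lambda$ times the metric on the whole real sphere. Regarding $\nabla h$ as an $\R^d$-valued function, we get from the Gauss formula
\[
d(\nabla h-\lambda x)=-x\,d\mu,\qquad\mu=\lambda+\kappa^{-2}h.
\]
Taking the exterior derivative gives $dx_l\wedge d\mu=0$ for all $l$. Since the sphere has dimension at least two, $d\mu=0$. Hence $\nabla h-\lambda x$ is a constant vector $-x_0$, and $h=\alpha-x_0\cdot x$ on the real sphere. This identity extends to $X_\kappa$.
\end{proof}

\begin{theorem}\label{thm:pr}
Let $B$ be any ball in $\R^d$, $d\ge2$, and let $N=4^d$. There are real-valued $\varphi_1,\dots,\varphi_N\in C_0^\infty(B)$ such that, for every $f\in\mathcal E'$ and almost every $t\in\R^N$, the distribution $f_t=f+\sum_jt_j\varphi_j$ has the following properties.
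\begin{enumerate}
\item[(i)] The zero set of $\hat f_t$ in $\C^d$ is a connected hypersurface on which $d\hat f_t\ne0$.
\item[(ii)] If $g\in\mathcal E'$ and $|\hat g|=|\hat f_t|$ on a nonempty open subset of $\R^d$, then $g\sim f_t$.
\item[(iii)] If $f_t=g_1*g_2$ with $g_1,g_2\in\mathcal E'$, then $g_1$ or $g_2$ is a multiple of a Dirac mass.
\end{enumerate}
\end{theorem}

\begin{proof}
All three properties are invariant under translations, so we may center $B$ at the origin. By Theorem \ref{thm:ae}, $\hat f_t$ is tame for almost every $t$. Theorem \ref{thm:lef} gives (i), and Lemma \ref{lem:flip} gives (ii). In (iii), one factor, say $\hat g_1$, vanishes on the whole zero set. By (i), $\hat g_2$ then has no zeros. Applying Hadamard's theorem on lines, we see that $\hat g_2$ is the exponential of an affine function. Since it grows at most polynomially on $\R^d$, it equals $ce^{-\ii x_0\cdot\zeta}$ with $x_0\in\R^d$.
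\end{proof}

Let $D$ be a bounded domain. Theorem \ref{thm:pr} shows that the functions satisfying (i)--(iii) are prevalent, in the sense of \cite{HSY}, in each of the real or complex spaces $L^p(D)$, $H_0^s(D)$, and $\{f\in C^\infty(\R^d):\operatorname{supp}f\subset\overline D\}$. This is the continuous analogue of Hayes's theorem.

\section{Acoustic waves}

We now apply these results to the stochastic Helmholtz equation.

\subsection{The direct problem}

For $f\in\mathcal E'$ and $\kappa>0$, consider
\begin{equation}\label{eq:helm}
\Delta u+\kappa^2u=f\quad\text{in }\R^d,\qquad
\lim_{|x|\to\infty}|x|^{\frac{d-1}2}(\partial_{|x|}u-\ii\kappa u)=0.
\end{equation}
The unique distributional solution is $u=-\Phi_\kappa*f$, where $\Phi_\kappa$ is the outgoing fundamental solution. It is smooth outside the support of $f$, and
\[
u(x)=\frac{e^{\ii\kappa|x|}}{|x|^{\frac{d-1}2}}\big(u_f^\infty(\hat x,\kappa)+O(|x|^{-1})\big),\qquad\hat x=x/|x|.
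\]
The far-field pattern is given by (cf. \cite{CK,LLW})
\begin{equation}\label{eq:far}
u_f^\infty(\hat x,\kappa)=-C_d\,\kappa^{\frac{d-3}2}\hat f(\kappa\hat x),
\end{equation}
where $C_d\ne0$ depends only on $d$. For a random source, these formulas hold for each realization.

\subsection{The inverse problem}

We first pass from Lebesgue measure on $\R^N$ to the law of the source.

\begin{lemma}\label{lem:as}
Let $f$ be nondegenerate, with the ball in Definition \ref{def:nd} centered at the origin. Then $\hat f|_X$ is tame almost surely.
\end{lemma}

\begin{proof}
Take $\varphi_j$ and $b$ from Lemma \ref{lem:probe}. Let $\mathcal N$ be the set of $g\in\mathcal E'$ for which \eqref{eq:tame}, with $F=\hat g|_X$ and $\delta=b$, fails for every $A\in\mathbb N$. This set is measurable, since it suffices to test \eqref{eq:tame} on a countable dense subset of $X$. By Theorem \ref{thm:ae} and Fubini's theorem,
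\[
\int_{\R^N}\mathbb P\Big(f+\sum_jt_j\varphi_j\in\mathcal N\Big)\,dt=0.
\]
So the integrand vanishes for some $t$. By nondegeneracy, $\mathbb P(f\in\mathcal N)=0$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $f$ be a nondegenerate random source on $\R^d$, $d\ge2$. With probability one, the following holds for all $g\in\mathcal E'$ and all nonempty open sets $\Theta\subset\mathbb S^{d-1}\times\R_+$:
\[
|u_g^\infty|=|u_f^\infty|\ \text{on }\Theta\quad\Longleftrightarrow\quad g\sim f.
\]
\end{theorem}

\begin{proof}
After a translation, Lemma \ref{lem:as} shows that $\hat f$ is tame on $\C^d$ almost surely. This event involves neither $g$ nor $\Theta$. By \eqref{eq:far}, the left-hand side means that $|\hat g|=|\hat f|$ on the open set $\{\kappa\hat x:(\hat x,\kappa)\in\Theta\}$, so Lemma \ref{lem:flip} gives $g\sim f$. The converse follows from \eqref{eq:triv}.
\end{proof}

\begin{remark}\label{rem:sharp}
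Nondegeneracy cannot be replaced by the GMIG assumption alone. Let $v\ne0$ be a GMIG field. The four sources $(\Delta\pm\ii)(\Delta\pm2\ii)v$ are GMIG and have the same Fourier modulus. No two of them differ by a translation and a constant factor, since the ratio of their transforms is a nonconstant rational function. An equivalence class of $\sim$ consists of at most two classes modulo translations and constant phases. So the four sources are not all equivalent.
\end{remark}

At one frequency the source cannot be determined, because nonradiating sources exist. For $d\ge3$, however, the missing phase can.

\begin{theorem}\label{thm:single}
Let $f$ be a nondegenerate random source on $\R^d$, $d\ge3$, and fix $\kappa>0$. With probability one, the following holds. If $v$ is any outgoing solution of $\Delta v+\kappa^2v=0$ outside a ball, and $|v^\infty|=|u_f^\infty(\cdot,\kappa)|$ on a nonempty open subset of $\mathbb S^{d-1}$, then
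\[
v^\infty(\hat x)=e^{\ii(\alpha-\kappa x_0\cdot\hat x)}u_f^\infty(\hat x,\kappa)\quad\text{or}\quad
v^\infty(\hat x)=e^{\ii(\alpha-\kappa x_0\cdot\hat x)}\overline{u_f^\infty(\hat x,\kappa)}
\]
on $\mathbb S^{d-1}$, for some $\alpha\in\R$ and $x_0\in\R^d$.
\end{theorem}

\begin{proof}
Let $\chi\in C_0^\infty(\R^d)$ be equal to one near the closed ball, and set $g=(\Delta+\kappa^2)((1-\chi)v)$. Then $g\in\mathcal E'$ and $v^\infty=u_g^\infty(\cdot,\kappa)$. After a translation, apply \eqref{eq:far} and Lemmas \ref{lem:as} and \ref{lem:flip} with $X=X_\kappa$.
\end{proof}

\begin{remark}
Theorem \ref{thm:single} also applies in an unknown medium. Let $u$ be the outgoing solution of $(\Delta+\kappa^2+V)u=f$, where $V\in C_0^\infty(D)$ and $\Im V\ge0$. Assume that adding any complex-valued function in $C_0^\infty(D)$ preserves the null sets of the law of $f$. Then $u$ solves \eqref{eq:helm} with source $f-Vu$. For $\varphi\in C_0^\infty(D)$, adding $\varphi-V(\Phi_\kappa*\varphi)$ to $f$ adds exactly $\varphi$ to $f-Vu$. Hence $f-Vu$ is nondegenerate, and the theorem applies to the far-field pattern of $u$.
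\end{remark}

\subsection{The strengths of a general GMIG source}

In Remark \ref{rem:sharp} the four sources have the same strengths. We show that this is always so: the strengths are determined without any nondegeneracy.

Let $f$ be GMIG of order $-m$, and fix $\theta\in\mathbb S^{d-1}$. Let $I_\pm=\R^d\times\{\pm\}$ and $I=I_+\cup I_-$. For $\kappa\ge1$, define
\[
Y_\kappa(\eta,+)=\kappa^{m/2}\hat f(\kappa\theta+\eta),\qquad
Y_\kappa(\eta,-)=\kappa^{m/2}\overline{\hat f(-\kappa\theta-\eta)}.
\]
By \eqref{eq:far}, the moduli $|Y_\kappa(p)|$, $p\in I$, are phaseless far-field data. Let $K$ be the Hermitian kernel on $I$ given by
\[
K((\eta,\pm),(\eta',\pm))=\widehat{a^c}(\eta-\eta'),\qquad
K((\eta,+),(\eta',-))=\widehat{a^r}(\eta-\eta'),
\]
where the two signs in the first formula are equal.

\begin{lemma}\label{lem:erg}
For any $p_1,\dots,p_k\in I$, it holds almost surely that
\begin{equation}\label{eq:per}
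\lim_{Q\to\infty}\frac1Q\int_Q^{2Q}\prod_{j=1}^k|Y_\kappa(p_j)|^2\,d\kappa
=\sum_{\pi}\prod_{j=1}^kK(p_j,p_{\pi(j)}),
\end{equation}
where the sum is over all permutations of $\{1,\dots,k\}$.
\end{lemma}

\begin{proof}
As in \cite{LLW}, Definition \ref{def:gmig} gives
\begin{align*}
\E\big[\hat f(\xi)\overline{\hat f(\xi')}\big]&=\int\sigma^c(y,\xi')e^{-\ii(\xi-\xi')\cdot y}dy,\\
\E\big[\hat f(\xi)\hat f(-\xi')\big]&=\int\sigma^r(y,\xi')e^{-\ii(\xi-\xi')\cdot y}dy.
\end{align*}
Integration by parts bounds both by $C(1+|\xi'|)^{-m}(1+|\xi-\xi'|)^{-2}$. Consequently, for fixed $p,q\in I$,
\[
\E\big[Y_\kappa(p)\overline{Y_\kappa(q)}\big]\to K(p,q),\qquad\E[Y_\kappa(p)Y_\kappa(q)]\to0\qquad\text{as }\kappa\to\infty.
\]
Moreover, for $\kappa,\kappa'\in[Q,8Q]$, both $\E[Y_\kappa(p)\overline{Y_{\kappa'}(q)}]$ and $\E[Y_\kappa(p)Y_{\kappa'}(q)]$ are $O((1+|\kappa-\kappa'|)^{-2})$, uniformly in $Q\ge1$.

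Let $\Pi_\kappa$ be the integrand in \eqref{eq:per}. By Wick's formula, $\E\Pi_\kappa$ converges to the right-hand side of \eqref{eq:per}. Every pairing that contributes to the covariance of $\Pi_\kappa$ and $\Pi_{\kappa'}$ joins the two frequencies at least once, so this covariance is $O((1+|\kappa-\kappa'|)^{-2})$. It follows that the random variables
\[
\frac1{l^2}\int_{(l+1)^2}^{2l^2}\Pi_\kappa\,d\kappa,\qquad\frac1{l^2}\int_{l^2}^{2(l+1)^2}\Pi_\kappa\,d\kappa
\]
have variance $O(l^{-2})$. Both therefore converge almost surely to the right-hand side of \eqref{eq:per} as the integer $l$ tends to infinity. Since $\Pi_\kappa\ge0$, these two integrals bound $\int_Q^{2Q}\Pi_\kappa\,d\kappa$ from below and above for $l^2\le Q\le(l+1)^2$. This proves the lemma.
\end{proof}

\begin{theorem}\label{thm:strength}
Let $f$ be GMIG of known order $-m$, with $a^c\not\equiv0$. With probability one, $|u_f^\infty|$ on any nonempty open set $\Theta\subset\mathbb S^{d-1}\times\R_+$ determines the pair $(a^c,a^r)$ up to compositions of the transformations
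\[
(a^c,a^r)\mapsto\big(a^c(\cdot-x_0),e^{\ii\beta}a^r(\cdot-x_0)\big),\qquad
(a^c,a^r)\mapsto\big(a^c(-\,\cdot),\overline{a^r(-\,\cdot)}\big),
\]
where $x_0\in\R^d$ and $\beta\in\R$. These are the transformations induced by \eqref{eq:triv}.
\end{theorem}

\begin{proof}
Since $|\hat f|^2$ is real analytic, the data determine it on $\R^d$. Apply Lemma \ref{lem:erg} with $k=1,2,3$ on a countable dense subset of $I$. By continuity, the data almost surely determine
\begin{equation}\label{eq:inv}
K(p,p),\qquad|K(p,q)|,\qquad\Re\big[K(p,p')K(p',q)K(q,p)\big]
\end{equation}
for all $p,p',q\in I$. The kernel $K$ is positive semidefinite, being a limit of covariances. Hence $a^c\ge0$ by Bochner's theorem, and $K(p,p)=\int a^c>0$.

Suppose that two pairs of strengths, with kernels $K_1$ and $K_2$, give the same quantities \eqref{eq:inv}. Let $o=(0,+)$ and
\[
T_j(p,q)=K_j(o,p)K_j(p,q)K_j(q,o).
\]
The first transformation in the theorem leaves $T_j$ unchanged, and the second conjugates it. The functions $T_1$ and $T_2$ have the same modulus and real part, so $(T_2-T_1)(T_2-\overline{T_1})=0$. By real analyticity, one factor vanishes identically on $I_+\times I_+$, and one vanishes identically on $I_+\times I_-$. Applying the second transformation if necessary, we may assume $T_2=T_1$ on $I_+\times I_+$.

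Suppose that $T_2=\overline{T_1}$ on $I_+\times I_-$. The product $T_j(p,p')T_j(p',q)T_j(q,p)$ is the triple product in \eqref{eq:inv} multiplied by $|K_j(o,p)K_j(o,p')K_j(o,q)|^2$. Its real part is therefore independent of $j$, which gives
\[
\Im T_1(p,p')\cdot\Im\big[T_1(p',q)T_1(q,p)\big]=0,\qquad p,p'\in I_+,\ q\in I_-.
\]
One of these two analytic factors vanishes identically. If it is the first, we apply the second transformation to the second pair once more. If it is the second, we take $p'=o$. Since $T_1(o,q)=K_1(o,o)|K_1(o,q)|^2$, and since $T_1(q,p)=0$ when $K_1(o,q)=0$, we find that $T_1$ is real on $I_+\times I_-$. In all cases we arrive at $T_2=T_1$ on $I_+\times I$.

Near the origin we can write $\widehat{a_2^c}=e^{\ii h}\widehat{a_1^c}$ with $h$ real, smooth, and odd. The equality on $I_+\times I_+$ gives $h(\eta)=h(\eta-\eta')+h(\eta')$ for small $\eta,\eta'$. So $h$ is linear, and $a_2^c$ is a translate of $a_1^c$. After translating, we may assume $a_2^c=a_1^c$. The equality on $I_+\times I_-$ then becomes
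\[
\widehat{a_2^r}(\xi)\overline{\widehat{a_2^r}(\xi')}=\widehat{a_1^r}(\xi)\overline{\widehat{a_1^r}(\xi')},\qquad\xi,\xi'\in\R^d.
\]
Hence $a_2^r=e^{\ii\beta}a_1^r$ for some $\beta\in\R$.
\end{proof}

\section{Biharmonic waves}

Let $d=2$ or $3$, and consider
\[
\Delta^2u-\kappa^4u=f\quad\text{in }\R^d,
\]
where $u$ and $\Delta u$ satisfy the radiation condition in \eqref{eq:helm}. By \cite{LLW}, the far-field pattern of the solution satisfies
\begin{equation}\label{eq:bi}
|u_f^\infty(\hat x,\kappa)|=\tfrac12|C_d|\,\kappa^{\frac{d-7}2}|\hat f(\kappa\hat x)|.
\end{equation}

\begin{theorem}\label{thm:bi}
Theorems \ref{thm:main} and \ref{thm:strength} hold for the biharmonic far-field pattern. In particular, its modulus on any nonempty open subset of $\mathbb S^{d-1}\times\R_+$ almost surely determines a nondegenerate source among all elements of $\mathcal E'$, up to \eqref{eq:triv}.
\end{theorem}

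\begin{proof}
By \eqref{eq:far} and \eqref{eq:bi}, the acoustic and biharmonic moduli differ by the known factor $2\kappa^2$.
\end{proof}

\section{Conclusion}

In two or more dimensions, almost every compactly supported function has an irreducible Fourier transform. As a result, the modulus of the far-field pattern of a nondegenerate random source almost surely contains the same information as the phased pattern, apart from the unavoidable ambiguities \eqref{eq:triv}. It determines the realization of the source, and for general GMIG sources it still determines both strengths.

The results are uniqueness theorems, and we prove no stability estimate. They also do not cover the total intensity of electromagnetic or elastic waves. That intensity is a sum of several squared moduli, so it does not factor as $FF^*$ and a different argument is needed.

\end{document}
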